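\documentclass[aps,prb,twocolumn,amssymb,amsmath]{revtex4-1}
\usepackage{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Harmonic chains and the limits of thermal rectification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A harmonic chain can rectify heat when its ends are placed under temperature gradients. The original demonstration of this temperature-gradient harmonic oscillator diode gave a rectification ratio of about 1.4, which decayed with the number of thermostated sites. Here we determine exactly how good such a diode can be. We obtain the largest ratio permitted in any harmonic network, and prove that nearest-neighbor chains with equal masses and frictions approach it, whatever their length. The classical optimum is finite. The quantum ratio is unbounded whenever the hot side carries a gradient, even with five beads and equal gradients. We then find the complete set of forward and backward currents accessible to quantum harmonic networks, and derive in closed form the largest current of a chain at a prescribed large ratio. At the temperatures of the original demonstration, a chain can approach a ratio of 4 while carrying 97\% of the quantum limit on its current. Long-range interactions cannot raise the maximal ratio, but they increase the current in proportion to the number of thermostats. Finally, a five-bead chain with one self-consistent reservoir reaches arbitrarily large ratios with only two imposed temperatures.
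\end{abstract}

\maketitle

\section{Introduction}

Control over the direction of vibrational energy flow is a long-standing goal in molecular and nanoscale transport \cite{DharRev,BaowenRev}. Its elementary device is the thermal diode, in which the magnitude of the heat current changes when the bias is reversed. The first models combined anharmonic forces with spatial asymmetry \cite{Casati,Li04}, and long-range interactions were later found to enhance the effect in graded anharmonic chains \cite{Chen}.

A harmonic junction between two baths does not rectify. It can do so if it is driven \cite{Riera}, if its friction constants depend on temperature \cite{Muga}, or, in the quantum regime, if it is coupled to self-consistent reservoirs (SCRs) \cite{Pereira,Malay}. Kalantar, Agarwalla, and Segal found another route \cite{KAS}. In their temperature-gradient harmonic oscillator (TGHO) diode, several beads at each end of a chain are attached to baths of different temperatures. They derived conditions for rectification and identified a purely-quantum diode that operates under equal gradients. For their main five-bead example they computed ratios up to $R\approx1.4$, and estimated $R\approx2$ if a single pathway were to dominate. They further suggested that $R$ scales inversely with the number of thermostated beads. Reaching a large ratio, and the role of long-range interactions, were left open.

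Bounds on rectification are known for other devices, such as two-segment solids \cite{Shih} and nonlinear resonators \cite{Bhandari}. Khandelwal {\it et al.} emphasized that a diode should be judged by its ratio and its current together, and mapped this trade-off numerically for one and two qubits \cite{Khandelwal}. In thermoelectric transport, related problems were solved by optimizing over the transmission function, with boxcar functions as the result \cite{Whitney,Timpanaro}. We are not aware of corresponding results for TGHO diodes.

How well can a harmonic system rectify heat? We answer this question in two steps. We first bound the currents frequency by frequency, in the spirit of Refs.~\cite{Whitney,Timpanaro}. We then construct systems of beads and springs that approach the bounds, using resonant localized modes and tools from electrical network synthesis \cite{Brune,Darlington,Newcomb}. All results are analytical.

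In sum, we:
(i) find the optimal rectification ratio of classical and quantum TGHO diodes of any size,
(ii) find all pairs of currents accessible to quantum harmonic networks, and the optimal trade-off between current and ratio in chains,
(iii) determine what long-range interactions add, and
(iv) show that two imposed temperatures suffice for an unbounded ratio.

\section{Model and Method: Harmonic networks coupled to heat baths}

\subsection{Model}

A {\it network} consists of $N$ beads with displacements $x_l$ and Hamiltonian
\be
\mathcal H=\sum_{l=1}^N\frac{p_l^2}{2m_l}+\frac12\sum_{l,l'}K_{ll'}x_lx_{l'},
\ee
where $K$ is any real, symmetric, positive definite matrix. This covers interactions of any range and sign, and pinning potentials. A {\it chain} is the special case with potential energy $\frac12\sum_{l=0}^{N}k_l(x_{l+1}-x_l)^2$, where $k_l>0$ and $x_0=x_{N+1}=0$.

As in Ref.~\cite{KAS}, $n\geq2$ beads on each side are attached to independent Ohmic Langevin baths with friction constants $\gamma_l>0$ (our $n$ is their $N_B$). The other $N_I=N-2n$ beads have $\gamma_l=0$. We count thermostated beads from the outside inwards. They are $i=1,\dots,n$ on the left, and $\bar j\equiv N+1-j$ with $j=1,\dots,n$ on the right.

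The hot and cold temperature profiles obey
\be
h_1\geq\dots\geq h_n>c_n\geq\dots\geq c_1\geq0.
\ee
In the forward direction the bath of bead $i$ is at $h_i$ and that of bead $\bar j$ is at $c_j$. In the backward direction they are at $c_i$ and $h_j$. We write $\Delta T_H=h_1-h_n$, $\Delta T_C=c_n-c_1$, and $\Delta T_I=h_n-c_n$. The profiles are {\it linear} if $h_i=h_1-\sigma_i\Delta T_H$ and $c_i=c_1+\sigma_i\Delta T_C$, with $\sigma_i=(i-1)/(n-1)$. For $n=2$ they are always linear.

\subsection{Langevin equation formalism}

With $\hbar=k_B=1$, the steady state current out of bath $l$ is \cite{DharRev}
\be
J_l=\sum_{l'}\int_0^\infty\frac{d\omega}{2\pi}\T_{ll'}(\omega)\left[E(\omega,T_l)-E(\omega,T_{l'})\right].
\label{eq:Jl}
\ee
Here $E=T$ in the classical case, $E=\omega/(e^{\omega/T}-1)$ in the quantum case, and
\be
\T_{ll'}=4\gamma_l\gamma_{l'}\omega^2|G_{ll'}|^2,\quad
G=(K-\omega^2{\bf m}-\ii\omega\Gamma)^{-1}.
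\ee
The diagonal matrices ${\bf m}$ and $\Gamma$ hold the masses and frictions. We define $t_{ij}=\T_{i\bar j}$ and
\be
A_{ij}(\omega)=E(\omega,h_i)-E(\omega,c_j)>0.
\ee
Exchange between baths on the same side cancels in the total current. The {\it magnitudes} of the forward and backward currents are therefore
\be
J=\sum_{i,j}\int_0^\infty\!\frac{d\omega}{2\pi}t_{ij}A_{ij},\quad
\tilde J=\sum_{i,j}\int_0^\infty\!\frac{d\omega}{2\pi}t_{ij}A_{ji},
\label{eq:J}
\ee
and the rectification ratio is $R=J/\tilde J$. Mirroring a device replaces $R$ by $1/R$.

The transmission functions are constrained by the identity
\be
G-G^\dagger=2\ii\omega G^\dagger\Gamma G.
\label{eq:optical}
\ee
It implies that $S=1+2\ii\omega\Gamma^{1/2}G\Gamma^{1/2}$, restricted to the thermostated beads, is unitary. Since $t_{ij}=|S_{i\bar j}|^2$,
\be
\sum_it_{ij}\leq1,\qquad\sum_jt_{ij}\leq1\qquad\text{(networks)}.
\label{eq:sub}
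\ee
In a chain $G^{-1}$ is tridiagonal, and by the cofactor formula $G_{i\bar j}$ is a function of $i$ times a function of $j$. The block $S_{i\bar j}$ then has at most one nonzero singular value, which cannot exceed one. Thus
\be
\sum_{i,j}t_{ij}\leq1\qquad\text{(chains)}.
\label{eq:one}
\ee
In particular, a quantum chain obeys the single-channel limit \cite{Pendry,Rego}, $J\leq J_Q\equiv\pi(h_1^2-c_1^2)/12$.

We also need two properties of the quantum function $E$. With $x=\omega/2T$, we have $\partial_TE=(x/\sinh x)^2$. This increases with $T$, so $E$ is convex in $T$. Furthermore, $\partial_\omega\ln\partial_TE=(2/\omega)(1-x\coth x)$ increases strictly with $T$. Its average over $a<T<b$, with weight $\partial_TE$, is $\partial_\omega\ln[E(\omega,b)-E(\omega,a)]$. Hence
\be
\partial_\omega\ln A_{ij}\ \text{ increases strictly with $h_i$ and with $c_j$.}
\label{eq:mono}
\ee

\section{Optimal TGHO diodes}
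\label{Sec-ratio}

We start with the five-bead chain, $n=2$ and $N_I=1$. According to Eq.~(\ref{eq:J}), $R$ is an average of the ratios $A_{ij}/A_{ji}$ with nonnegative weights $t_{ij}A_{ji}$. The pathways $(1,1)$ and $(2,2)$ have ratio one. Classically, the other two have ratios $(h_1-c_2)/(h_2-c_1)$ and its inverse. The single-pathway estimate of Ref.~\cite{KAS} is thus an upper bound. The same argument applies to every network:
\be
R\leq R_*\equiv\sup_{\omega>0}\,\max_{i,j}\frac{A_{ij}(\omega)}{A_{ji}(\omega)}.
\label{eq:Rstar}
\ee

To approach $R_*$ in a chain, heat must pass between two chosen beads without leaking into the baths that lie between them. We prove in Appendix A that this can be arranged {\it with the springs alone}, for unit masses and a common friction $\gamma$ on all $2n$ thermostated beads. For any $n$, any $N_I$, any pair $(i,j)$, and any frequency $\Omega>0$, there is a sequence of such chains with
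\be
J/\gamma\to\tfrac12A_{ij}(\Omega),\qquad\tilde J/\gamma\to\tfrac12A_{ji}(\Omega).
\label{eq:select}
\ee
In the quantum case $\gamma$ tends to zero along the sequence. In the classical case it can be held at any prescribed value.

It follows that {\it the supremum of $R$ equals $R_*$, both over all harmonic networks and over equal-mass, equal-friction chains of any given length}. This result has several consequences:

(i) {\bf Classical diodes.}
Here $R_*=\max_{i,j}(h_i-c_j)/(h_j-c_i)$. For linear profiles this is a ratio of positive affine functions of $(\sigma_i,\sigma_j)$, which is largest at a corner of the unit square. We get
\be
R_*=\frac{\Delta T_I+\max(\Delta T_H,\Delta T_C)}{\Delta T_I+\min(\Delta T_H,\Delta T_C)}.
\label{eq:Rcl}
\ee
The current stays finite as the optimum is approached, $J\to\gamma(h_i-c_j)/2$.

(ii) {\bf Quantum diodes.}
If $\Delta T_H>0$, then $A_{1n}/A_{n1}\simeq e^{\omega(1/h_n-1/h_1)}$ at high frequency, so
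\be
R_*=\infty.
\ee
This holds at all temperatures and already for five beads. It includes the purely-quantum diode, $\Delta T_H=\Delta T_C>0$, for which Eq.~(\ref{eq:Rcl}) gives one.

(iii) {\bf No quantum advantage from a cold gradient alone.}
If $\Delta T_H=0$, the ratio $A_{ij}/A_{ji}$ exceeds one only when $c_j<c_i$, and by Eq.~(\ref{eq:mono}) it then decreases with $\omega$. The supremum is the classical value $(h_1-c_1)/(h_1-c_n)$. The quantum ratio is therefore unbounded if and only if the hot side carries a gradient.

(iv) {\bf Size and interaction range.}
Equation (\ref{eq:Rcl}) contains neither $n$ nor $N_I$. The decay with $n$ seen in Ref.~\cite{KAS} at fixed force constants is thus not intrinsic to the TGHO effect. Long-range interactions cannot increase the maximal ratio, since chains already approach it.

\section{Rectification at finite current}
\label{Sec-current}

A large quantum ratio relies on high frequencies, which carry little heat. We now determine how much current must be given up. This section concerns quantum transport, and the masses, frictions, springs, and $N_I$ are all free.

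\subsection{Arbitrary harmonic networks}

A {\it matching} is an $n\times n$ matrix $\Pi$ of zeros and ones with at most one nonzero entry in each row and column. For real $a$ and $b$, let
\be
\Phi(a,b)=\int_0^\infty\!\frac{d\omega}{2\pi}\max_\Pi\sum_{i,j}\Pi_{ij}\,(aA_{ij}+bA_{ji}).
\ee
This function depends on the temperatures only. We claim that {\it the closure of the set of pairs $(J,\tilde J)$ realized by harmonic networks is exactly}
\be
\mathcal C=\{(J,\tilde J):\ aJ+b\tilde J\leq\Phi(a,b)\ \text{ for all }a,b\}.
\label{eq:region}
\ee

First, every nonnegative matrix that obeys Eq.~(\ref{eq:sub}) is a convex combination of matchings \cite{Mirsky}. Applying this at each frequency shows that every network lies in $\mathcal C$.

Conversely, let $\mathcal Z$ be the bounded set of pairs obtained from Eq.~(\ref{eq:J}) when $t(\omega)$ is replaced by a measurable, frequency-dependent matching $\Pi(\omega)$. The range of a finite, atomless, vector-valued measure is convex (Lyapunov's theorem \cite{Rudin}). Any point between two points of $\mathcal Z$ is therefore obtained by using one matching on a suitable set of frequencies and the other on its complement. Hence $\mathcal Z$ is convex. The maximum of $aJ+b\tilde J$ over $\mathcal Z$ is $\Phi(a,b)$, so the closure of $\mathcal Z$ is $\mathcal C$.

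It remains to show that an arbitrary $\Pi(\omega)$ is compatible with a causal, stable mechanical system. In Appendix B we construct finite networks whose currents converge to any given point of $\mathcal Z$. This completes the proof. These networks have unit masses and a common friction constant.

\subsection{Chains}

For $\Delta T_H>0$, let $J_{\max}(R)$ be the supremum of $J$ over all chains whose ratio is at least $R$. Consider an ideal high-pass filter between beads $1$ and $\bar n$: $t_{1n}=1$ for $\omega>\Omega$, with no other transmission. Its currents are
\begin{align}
J_\Omega&=Q(\Omega,h_1)-Q(\Omega,c_n),\nonumber\\
\tilde J_\Omega&=Q(\Omega,h_n)-Q(\Omega,c_1),\nonumber\\
Q(\Omega,T)&=\frac1{2\pi}\sum_{r=1}^\infty\left(\frac{\Omega T}{r}+\frac{T^2}{r^2}\right)e^{-r\Omega/T}.
\label{eq:hp}
\end{align}
By Eq.~(\ref{eq:mono}), $\rho(\omega)\equiv A_{1n}/A_{n1}$ increases strictly. The ratio $R_\Omega=J_\Omega/\tilde J_\Omega$ is an average of $\rho$ over $\omega>\Omega$. It therefore exceeds $\rho(\Omega)$, and it grows strictly and continuously to infinity with $\Omega$. At $\Omega=0$,
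\be
R_0=\frac{h_1^2-c_n^2}{h_n^2-c_1^2},\qquad J_0=\frac\pi{12}(h_1^2-c_n^2).
\label{eq:R0}
\ee

We now prove that this filter is optimal,
\be
J_{\max}(R_\Omega)=J_\Omega,
\label{eq:front}
\ee
in each of two cases:

(a) for all $\Omega\geq0$, if the profiles are linear and $\Delta T_H\geq\Delta T_C$;

(b) for all sufficiently large $\Omega$, for any profiles with $h_1>h_2$ and $h_{n-1}>h_n$.

Set $\lambda=\rho(\Omega)$, $H_i=E(\omega,h_i)$, $C_i=E(\omega,c_i)$, and
\be
W_{ij}=A_{ij}-\lambda A_{ji}=(H_i+\lambda C_i)-(\lambda H_j+C_j).
\ee
The key step is that at every frequency
\be
W_{ij}\leq\max(W_{1n},0).
\label{eq:W}
\ee

In case (a), $\lambda\geq\rho(0^+)\geq1$. The derivative of $\lambda H_j+C_j$ with respect to $\sigma_j$ is $-\lambda\Delta T_H\partial_TE(h_j)+\Delta T_C\partial_TE(c_j)\leq0$, so $W_{ij}\leq W_{in}$. Since $H_i+\lambda C_i$ is convex in $\sigma_i$, we have $W_{in}\leq\max(W_{1n},W_{nn})$. Finally, $W_{nn}=(1-\lambda)A_{nn}\leq0$.

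In case (b), choose $\omega_1$ above which all the ratios $C_i/H_n$, $H_i/H_1$ ($i\neq1$), and $H_n/H_j$ ($j\neq n$) are at most $1/4$. Below $\omega_1$ the ratios $A_{ij}/A_{ji}$ are bounded. For large $\Omega$ we thus have $\lambda\geq1$, and all $W_{ij}\leq0$ in that range. Above $\omega_1$, $\lambda H_j\geq\lambda H_n+C_n$ for $j\neq n$, so again $W_{ij}\leq W_{in}$. If $W_{in}>0$ with $i\neq1$, then $H_i>\lambda(H_n-C_i)\geq3\lambda C_i$. This gives $H_i+\lambda C_i\leq\frac43H_i\leq H_1$, that is, $W_{in}\leq W_{1n}$.

Now $W_{1n}>0$ precisely when $\omega>\Omega$. Equations (\ref{eq:one}) and (\ref{eq:W}) yield $J-\lambda\tilde J\leq J_\Omega-\lambda\tilde J_\Omega$ for every chain. If its ratio is at least $R_\Omega$, then
\be
J\left(1-\frac\lambda{R_\Omega}\right)\leq J-\lambda\tilde J\leq J_\Omega\left(1-\frac\lambda{R_\Omega}\right),
\ee
and $J\leq J_\Omega$ because $\lambda<R_\Omega$. In Appendix C we construct chains whose currents converge to $(J_{\Omega'},\tilde J_{\Omega'})$ for any $\Omega'$. For $\Omega'>\Omega$ their ratios eventually exceed $R_\Omega$. Letting $\Omega'$ decrease to $\Omega$ proves Eq.~(\ref{eq:front}).

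The main example of Ref.~\cite{KAS} has $(h_1,h_2,c_2,c_1)=(1,0.5,0.2,0.1)$. The classical optimum is then $R_*=2$. In the quantum case, Eq.~(\ref{eq:R0}) gives $R_0=4$ with $J_0=\frac{32}{33}J_Q$. At $\Omega=2$, Eq.~(\ref{eq:hp}) gives $R\approx19$ with $J\approx0.26J_Q$. For the purely-quantum diode, Eq.~(\ref{eq:R0}) reduces to $R_0=(h_1+c_n)/(h_n+c_1)$.

At large $\Omega$, $J_\Omega\simeq\Omega h_1e^{-\Omega/h_1}/2\pi$ and $R_\Omega\simeq(h_1/h_n)e^{\Omega(1/h_n-1/h_1)}$. Eliminating $\Omega$, we find as $R\to\infty$
\be
J_{\max}(R)\simeq\frac{\nu h_1^2}{2\pi}\left(\frac{h_1}{h_nR}\right)^{\nu}\ln R,\qquad\nu=\frac{h_n}{\Delta T_H}.
\label{eq:power}
\ee
Up to a logarithm, the current falls as a power of the ratio, with an exponent set by the hot side alone.

\subsection{Long-range interactions and length dependence}

Consider first $n=2$ in case (a). Then $W_{11}$ and $W_{22}$ are nonpositive because $\lambda\geq1$, and so is $W_{21}=A_{21}(1-\lambda\rho)$. The proof above now requires only $t_{12}\leq1$. Equation (\ref{eq:front}) is therefore the optimum over {\it all} networks, and long-range interactions bring no gain.

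The situation changes at large $n$. Take linear profiles with fixed end temperatures and $\Delta T_H>0$, and fix a target ratio $R$. Match $i$ with $j=n+1-i$ for the $\lceil n/3\rceil$ indices with $\sigma_i\leq1/3$. Each pair obeys
\begin{align}
A_{ij}&\geq E(\omega,h_1-\Delta T_H/3)-E(\omega,c_n),\nonumber\\
A_{ji}&\leq E(\omega,h_1-2\Delta T_H/3).
\end{align}
The quotient of these bounds exceeds $2R$ above a frequency that is independent of $n$. We use this matching above that frequency, and no transmission below it. By Eq.~(\ref{eq:region}), there are networks with ratio above $R$ and $J\geq\kappa n$, where $\kappa>0$ is independent of $n$. Equation (\ref{eq:sub}) gives $J\leq nJ_Q$. Thus {\it at any prescribed ratio, the optimal current of a network grows linearly with $n$}, while that of a chain never exceeds $J_Q$.

\section{Comparison to a two-terminal diode}
\label{Sec-two}

An optimal TGHO diode works by selecting a pair of baths whose temperature difference changes under reversal. As recently stressed in another context \cite{Huberman}, responses of this kind should be distinguished from rectification between two terminals. A two-terminal device is obtained if the additional bath is an SCR, whose temperature adjusts so that it exchanges no net heat. Such chains do not rectify classically \cite{Segal09}, but they do in the quantum regime \cite{Pereira,Malay}. We now show that {\it for any $T_H>T_C$, the ratio of a quantum five-bead chain with a single SCR is unbounded}.

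We attach the terminals to beads 1 and 5, and the SCR to bead 3. In Appendix D we show that, after division by a common factor, the current can be brought arbitrarily close to the solution $I$ of
\begin{align}
I&=g_1[E(\Omega,T_1)-E(\Omega,T_3)]\nonumber\\
&=g_2[E(\omega_0,T_3)-E(\omega_0,T_5)].
\label{eq:series}
\end{align}
The frequencies $\Omega>\sqrt3\,\omega_0>0$ and the ratio $g_1/g_2>0$ can be chosen freely. This is a microscopic version of the familiar rectifier made of two segments whose conductances depend differently on temperature \cite{Peyrard,Shih}.

Pick $T_*$ between $T_C$ and $T_H$, and set $g_1/g_2$ so that $T_3=T_*$ in the forward direction, $T_1=T_H$. In the backward direction, if $T_3\geq T_*$ we bound $|I|$ using the second line of Eq.~(\ref{eq:series}). Otherwise we use the first line. This gives
\begin{align}
\frac1R\leq\max\bigg\{&\frac{E(\omega_0,T_H)-E(\omega_0,T_*)}{E(\omega_0,T_*)-E(\omega_0,T_C)},\nonumber\\
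&\frac{E(\Omega,T_*)-E(\Omega,T_C)}{E(\Omega,T_H)-E(\Omega,T_*)}\bigg\}.
\end{align}
The first entry is arbitrarily small for $T_*$ close to $T_H$. With $T_*$ then fixed, the second vanishes as $\Omega\to\infty$. This proves the claim. The current also vanishes in this limit, and we have not optimized it.

\section{Discussion and summary}

We determined the limits of the TGHO diode. Its optimal ratio, Eq.~(\ref{eq:Rstar}), depends only on the temperatures and is approached by chains of any length. It is finite classically, and infinite in the quantum case once the hot side carries a gradient. The currents accessible to quantum harmonic networks fill the convex region (\ref{eq:region}). For chains, the best current at a large ratio is that of a high-pass filter, Eqs.~(\ref{eq:front}) and (\ref{eq:power}). Long-range interactions help by opening parallel channels.

These optima are suprema, and our constructions approach them through strong stiffness contrasts, fine tuning, or many interior beads. We have not determined how close one can come with a limited range of force constants, which is the relevant question for molecules and trapped ions. For chains outside case (a), the exact trade-off at moderate ratios also remains open.

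\section*{Appendix A: Selecting one pathway with the force constants}
\setcounter{equation}{0}
\renewcommand\theequation{A\arabic{equation}}

{\it Weak friction.} We first derive the multi-bath form of the weak-coupling formula of Matsuda and Ishii \cite{Matsuda}. Take a chain with unit masses and $\gamma_l=\eta D_l$, where $D_1>0$. Since $K$ is tridiagonal with nonzero off-diagonal entries, its eigenvalues $\omega_\alpha^2$ are simple, and its normalized eigenvectors $\phi_\alpha$ do not vanish on the end beads. Let $w_{\alpha l}=D_l\phi_\alpha(l)^2$ and $d_\alpha=\sum_lw_{\alpha l}>0$. For every bounded continuous function $f$,
\be
\lim_{\eta\to0}\frac1\eta\int_0^\infty\frac{d\omega}{2\pi}\T_{ll'}f=\sum_\alpha\frac{w_{\alpha l}w_{\alpha l'}}{d_\alpha}f(\omega_\alpha).
\label{eq:weak}
\ee

To see this, put $\omega=\omega_\alpha+\eta y$. In the normal mode basis, the $\alpha\alpha$ entry of $G^{-1}$ is $-\eta\omega_\alpha(2y+\ii d_\alpha)+O(\eta^2)$. The other diagonal entries stay away from zero, and the off-diagonal entries are $O(\eta)$. Hence, uniformly for $|y|\leq y_0$,
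\be
\T_{ll'}\to\frac{4w_{\alpha l}w_{\alpha l'}}{4y^2+d_\alpha^2}.
\ee
Integrating over these windows and letting $y_0\to\infty$ gives the right side of Eq.~(\ref{eq:weak}).

A sum rule shows that nothing is lost outside the windows. Equation (\ref{eq:optical}) gives $\sum_{l'}\T_{ll'}=4\gamma_l\omega\,{\rm Im}\,G_{ll}$, with $l'=l$ included. All modes are damped, so $\omega G_{ll}$ is analytic in the closed upper half plane, and it behaves as $-1/\omega$ at infinity. Contour integration yields
\be
\frac1\eta\sum_{l'}\int_0^\infty\frac{d\omega}{2\pi}\T_{ll'}=D_l.
\ee
The windows already supply $\sum_\alpha w_{\alpha l}=D_l$. Since $\T_{ll'}\geq0$, the remainder vanishes.

{\it A localized mode.} Consider a segment with one fixed end and one free end. Count its beads from the wall, and let the spring in front of bead $l$ be $\kappa_l=q^{l-i}$, with $q$ small. Its force matrix is $B^T{\rm diag}(\kappa_l)B$, where $(Bx)_l=x_l-x_{l-1}$. The matrix $B$ is invertible and independent of $q$. By the min-max principle, the $l$th largest eigenvalue equals $\kappa_l$ up to a factor that is bounded above and below independently of $q$.

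Let $u$ be the normalized eigenvector of the $i$th eigenvalue $\mu$, which is of order one. From $\sum_l\kappa_l(u_l-u_{l-1})^2=\mu$ and $u_0=0$ we get $u_l=O(\sqrt q)$ for $l<i$. For $l>i$ the eigenvalue equation involves only springs of size $O(q)$, so $u_l=O(q)$. Thus $u$ concentrates on bead $i$ as $q\to0$.

{\it A single resonance.} Cut the chain by setting $k_n=0$. For the left segment use the springs above. For the right segment, beads $n+1,\dots,N$, count from the right wall and use $\kappa_l=q^{\sqrt2(l-j)}$. It has a mode $v$ concentrated on bead $\bar j$. Rescale the springs of each segment so that $u$ and $v$ both have frequency $\Omega$. The scale factors are of order one. Since $l-i=\sqrt2(l'-j)$ only for $l=i$ and $l'=j$, the segments share no other eigenvalue when $q$ is small.

Now set $k_n=\epsilon$, and multiply the springs of the right segment by $1+\epsilon(u_n^2-v_{n+1}^2)/\Omega^2$. In the space spanned by $u$ and $v$, the perturbation of $K$ is
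\be
\epsilon\begin{pmatrix}u_n^2&-u_nv_{n+1}\\-u_nv_{n+1}&u_n^2\end{pmatrix}.
\ee
Here $u_nv_{n+1}\neq0$, since both are end amplitudes. As $\epsilon\to0$, two modes therefore tend to $(u\pm v)/\sqrt2$, and every other mode tends to a mode of one segment.

Apply Eq.~(\ref{eq:weak}) with $\eta=\gamma$ and $D_l=1$ on the thermostated beads, taking $l$ on the left and $l'$ on the right. Modes confined to one segment drop out, because $w_{\alpha l}w_{\alpha l'}/d_\alpha\leq\min(w_{\alpha l},w_{\alpha l'})$. The doublet contributes
\be
\frac{u_l^2v_{l'}^2\,f(\Omega)}{\sum_rD_r(u_r^2+v_r^2)}\ \xrightarrow{\,q\to0\,}\ \frac12\delta_{li}\delta_{l'\bar j}f(\Omega).
\ee
The functions $A_{ij}$ are bounded and continuous. Choosing first $q$, then $\epsilon$, and then $\gamma$ sufficiently small proves Eq.~(\ref{eq:select}).

Finally, the scaling $K\to z^2K$, $\gamma\to z\gamma$ turns $\T(\omega)$ into $\T(\omega/z)$. Classically it leaves $J/\gamma$ and $\tilde J/\gamma$ unchanged, so $\gamma$ can be given any value.

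\section*{Appendix B: Networks with prescribed transmission}
\setcounter{equation}{0}
\renewcommand\theequation{B\arabic{equation}}

Given a measurable matching $\Pi(\omega)$, let $P(\omega)$ be the $2n\times2n$ permutation matrix that exchanges matched beads and fixes the others. It is symmetric, and $P^2=1$. The quantum $A_{ij}$ are bounded and integrable, and $t_{ij}\leq1$. It therefore suffices to find networks for which $|S_{ll'}|$ is arbitrarily close to $P_{ll'}$ in $L^1(0,\omega_+)$, for any finite $\omega_+$.

For unit masses and a common friction $\gamma$, let $g(\omega)$ be the block of $\gamma(K-\omega^2)^{-1}$ on the thermostated beads. The same block of $\gamma G$ is $g(1-\ii\omega g)^{-1}$. With $s=-\ii\omega$,
\be
S=(1-sg)(1+sg)^{-1}.
\label{eq:cayley}
\ee
We construct $S$ first, then $g$, and then $K$.

{\it A rational approximation.} Odd polynomials are dense in $L^1(0,\omega_+)$. Choose a real symmetric matrix $X(\omega)$ of odd polynomials that is close to $P$, and set $V=(1+\ii X)(1-\ii X)^{-1}$. For $X=P$ this expression equals $\ii P$, and the resolvent identity gives $\|V-\ii P\|\leq2\|X-P\|$. As a function of $s$, $V$ is symmetric and rational with real coefficients. It is unitary on the imaginary axis, and so has no poles there or at infinity.

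{\it Restoring causality.} Poles with ${\rm Re}\,s>0$ can be removed by a scalar phase, a device familiar from approximation by quotients of inner functions \cite{Douglas}. Let $s_r$ be the zeros of $\det(1-\ii X)$ in that half plane, with multiplicity, and define
\be
S_0=\frac{s-1}{s+1}\prod_r\frac{s-s_r}{s+s_r^*}\;V.
\ee
The prefactor has modulus one on the imaginary axis, so $S_0$ and $V$ give the same transmission probabilities. Moreover, $S_0$ is symmetric, has real coefficients, and is analytic and bounded for ${\rm Re}\,s\geq0$. The maximum principle and the first factor give $\|S_0\|<1$ for ${\rm Re}\,s>0$.

{\it Normal modes.} The matrix $Y=(1-S_0)(1+S_0)^{-1}$ is thus symmetric and real rational. It is analytic with positive Hermitian part for ${\rm Re}\,s>0$, and anti-Hermitian on the imaginary axis away from its poles. The matrix Foster theorem \cite{Newcomb} states that such a function has the form $Y=sg_0$, where
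\be
g_0=B_\infty+\sum_\alpha\frac{B_\alpha}{\omega_\alpha^2-\omega^2}.
\ee
The sum is finite, $\omega_\alpha\geq0$, and the matrices $B$ are real, symmetric, and positive semidefinite. (See Ref.~\cite{Milton} for a related characterization of elastic networks.)

We make three small changes. We replace any zero frequency by a small positive one. We replace $B_\infty$ by $\Lambda^2B_\infty/(\Lambda^2-\omega^2)$ with $\Lambda$ large, and absorb this term into the sum. We then choose $\gamma>\|\sum_\alpha B_\alpha\|$ and add $(\gamma-\sum_\alpha B_\alpha)/(\Lambda'^2-\omega^2)$, with $\Lambda'$ larger still. Each change tends to zero at almost every $\omega$ in its own limit. Since the matrix (\ref{eq:cayley}) is unitary, dominated convergence makes its change arbitrarily small in $L^1(0,\omega_+)$.

The residues now sum to $\gamma$ times the identity. Splitting them into terms of rank one, we have
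\be
g=\gamma\sum_{\alpha=1}^N\frac{z_\alpha z_\alpha^T}{\omega_\alpha^2-\omega^2},\qquad\sum_\alpha z_\alpha z_\alpha^T=1,
\ee
with all $\omega_\alpha>0$. The $2n\times N$ matrix with columns $z_\alpha$ has orthonormal rows. Complete it to an orthogonal matrix $O$. Then $K=O\,{\rm diag}(\omega_\alpha^2)\,O^T$ is positive definite, and $g$ is the block of $\gamma(K-\omega^2)^{-1}$ on the first $2n$ beads. Attaching the baths to these beads gives the required network.

\section*{Appendix C: Chains as ideal filters}
\setcounter{equation}{0}
\renewcommand\theequation{C\arabic{equation}}

We use Darlington's ladder synthesis \cite{Darlington}, and give the argument in full. For $\Lambda>\Omega$ and an integer $L>n$, let
\be
F(\omega)=\omega\left(\frac{2\omega^2-\Omega^2-\Lambda^2}{\Lambda^2-\Omega^2}\right)^{L-1}.
\ee
As $L\to\infty$, $1/(1+F^2)$ tends to one for $\Omega<\omega<\Lambda$, and to zero for $0<\omega<\Omega$ and $\omega>\Lambda$. We first realize this transmission in a free segment of $L$ beads, with unit friction on its two ends.

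Let $\varphi(s)$ be a real odd polynomial of degree $d=2L-1$ with $|\varphi(-\ii\omega)|=|F(\omega)|$. The even polynomial $1+\varphi(s)\varphi(-s)$ is positive on the imaginary axis. It therefore factors as $\chi(s)\chi(-s)$, where $\chi$ is real, has all its zeros in ${\rm Re}\,s<0$, and has the same leading coefficient as $\varphi$. Put $p_0=\chi+\varphi$ and $p_1=\chi-\varphi$. For $r=0$ we then have
\be
p_r(s)p_{r+1}(-s)+p_r(-s)p_{r+1}(s)=2.
\label{eq:bez}
\ee
By the maximum principle $|\varphi/\chi|<1$ for ${\rm Re}\,s>0$. Hence $Z=p_0/p_1$ is {\it positive real}: it is real rational, and analytic with nonnegative real part in that half plane. It has a pole at infinity.

We use two standard facts \cite{Brune}. The reciprocal of a nonzero positive real function is positive real. A pole at infinity is simple with a positive coefficient, and subtracting it leaves a positive real function.

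Suppose that $p_r/p_{r+1}$ is positive real with a pole $a_rs$ at infinity, and that Eq.~(\ref{eq:bez}) holds. Define $p_{r+2}=p_r-a_rsp_{r+1}$. Then Eq.~(\ref{eq:bez}) holds for $r+1$, and $p_{r+2}/p_{r+1}$ is positive real and finite at infinity. On the imaginary axis its real part is $1/|p_{r+1}|^2$. Unless $p_{r+1}$ is constant, it thus vanishes at infinity, and we can repeat the step with its reciprocal.

The degree drops by one each time, so there are $d$ steps. All the values $p_r(0)$ coincide, so the final remainder is one:
\be
Z=a_0s+\cfrac{1}{a_1s+\cfrac{1}{\ddots+\cfrac{1}{a_{d-1}s+1}}},\qquad a_r>0.
\ee
This is the impedance (force over velocity) at bead 1 of a segment with $m_l=a_{2l-2}$, $k_l=1/a_{2l-1}$, and unit friction on bead $L$. Adding unit friction on bead 1 gives $sG_{11}=1/(1+Z)$, so $S_{11}=(Z-1)/(Z+1)=\varphi/\chi$. By unitarity,
\be
\T_{1L}=1-|\varphi/\chi|^2=\frac1{1+F^2}.
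\ee

We now embed the segment in a chain of $N=L+n-1$ beads, so that bead $L$ is bead $\bar n$. Set $k_0=k_L=\gamma_2=\dots=\gamma_n=\epsilon$, and give unit values to the remaining parameters of beads $L+1,\dots,N$. At $\epsilon=0$ both pieces are damped at an end bead, so $G^{-1}$ is invertible for all $\omega>0$. As $\epsilon\to0$, therefore, $t_{1n}\to1/(1+F^2)$ and all other $t_{ij}\to0$. We take $\epsilon\to0$, then $L\to\infty$, and then $\Lambda\to\infty$. By dominated convergence, $(J,\tilde J)\to(J_\Omega,\tilde J_\Omega)$.

\section*{Appendix D: Five-bead chain with a self-consistent reservoir}
\setcounter{equation}{0}
\renewcommand\theequation{D\arabic{equation}}

Take unit masses, $k_0=\Omega^2$, $k_5=\omega_0^2$, $k_1=k_4=\epsilon$, and $\gamma_l=\eta D_l$ on beads 1, 3, and 5. At $\epsilon=0$, beads 2--4 form a free trimer. Its eigenvalues are $0$, $\omega_0^2$, and $\Omega^2$ if
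\be
2(k_2+k_3)=\omega_0^2+\Omega^2,\qquad3k_2k_3=\omega_0^2\Omega^2.
\ee
For $\Omega^2>3\omega_0^2$ these equations have a positive solution with $k_2\neq k_3$. No trimer mode vanishes on its end beads. None vanishes on bead 3 either, since that would require $k_2=k_3$.

For small $\epsilon$, bead 1 mixes with the trimer mode at $\Omega$, and bead 5 with the trimer mode at $\omega_0$. In each case the $2\times2$ perturbation has a nonzero off-diagonal entry. As $\epsilon\to0$, the two modes at $\Omega$ thus keep a nonzero weight on beads 1 and 3, and none on bead 5. Likewise, the two modes at $\omega_0$ keep a nonzero weight on beads 3 and 5, and none on bead 1. The lowest mode loses its weight on both terminals, and it drops out because $E\leq T$.

Insert Eq.~(\ref{eq:weak}) into Eq.~(\ref{eq:Jl}), and let $\epsilon\to0$. The currents divided by $\eta$ tend to those of Eq.~(\ref{eq:series}), with
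\be
g_1=\sum_{\omega_\alpha=\Omega}\frac{w_{\alpha1}w_{\alpha3}}{w_{\alpha1}+w_{\alpha3}},\quad
g_2=\sum_{\omega_\alpha=\omega_0}\frac{w_{\alpha3}w_{\alpha5}}{w_{\alpha3}+w_{\alpha5}}.
\ee
At fixed $D_3$, $g_1$ is a positive continuous function of $D_1$ that vanishes as $D_1\to0$, and $g_2$ depends in the same way on $D_5$. Hence $g_1/g_2$ takes every positive value.

Finally, $J_3$ is continuous and strictly increasing in $T_3$, both before and after the limits. Its unique zero, which is the SCR temperature, therefore converges. The terminal currents are monotone in $T_3$ and have continuous limits, so they converge uniformly on $[T_C,T_H]$. The self-consistent current thus converges to the solution of Eq.~(\ref{eq:series}) in both bias directions.

\end{document}
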